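\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\sif}{\mathfrak f}
\newcommand{\tq}{\mathfrak q}
\newcommand{\prm}{\mathfrak Q}
\newcommand{\dep}{\mathfrak D}
\newcommand{\num}{\mathfrak N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pm}{\mathbf P}
\newcommand{\negl}{O(L^{-\infty})}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\title{The extent of the universal profile of the invariant factors of $(\Z/m\Z)^\times$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
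\maketitle
\tableofcontents

\section{Introduction}

For $m\ge3$, the group $(\Z/m\Z)^\times$ can be written in exactly one way as a product of nontrivial cyclic groups, the order of each dividing the order of the next. These are its \emph{invariant factors}. The largest has order given by Carmichael's function, and their number is within~$1$ of $\omega(m)$. Many of them typically coincide, and we write
\[
f_1(m)<f_2(m)<\dots<f_{\num(m)}(m)
\]
for the distinct orders that occur.

Chang and Martin~\cite{CM} showed that $f_1(m)=2$ for almost all~$m$, and counted the exceptions. Martin and Simpson~\cite{MS} (see also~\cite{Simpson}) then discovered that every $f_i(m)$ is almost always predictable. They constructed a \emph{universal profile}
\[
(\sif_i)=\bigl(\{2\},\{4,6\},\{12\},\{24,60\},\{120\},\{360,840\},\{2520\},\dots\bigr),
\]
and their main theorem \cite[Theorem~1.1]{MS} says that, for fixed~$D$ and~$i$, each of the following holds for almost all~$m$:
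\begin{enumerate}
\item[(I)] $f_j(m)\in\sif_j$ for all $j\le D$;
\item[(II)] $f_i(m)\in\sif_i$;
\item[(III)] $\num(m)\ge D$.
\end{enumerate}
In this article we find the asymptotic probability of each of these statements, unconditionally and uniformly in \emph{all} values of~$D$ and~$i$. In particular, we locate the point at which the profile breaks down.

\begin{defn}
The \emph{depth} $\dep(m)$ is the largest $D\ge0$ for which (I) holds. (We regard $f_i(m)\in\sif_i$ as false when $i>\num(m)$.) We also set
\[
D_0(x)=3^{4/3}\frac{(\log\log x)^{1/3}}{(\log\log\log x)^{4/3}}.
\]
\end{defn}

\begin{theorem}\label{thm:depth}
There is an absolute constant~$C$ such that, for every $\ep>0$, almost all~$m$ satisfy
\[
(1-\ep)D_0(m)\le\dep(m)\le CD_0(m).
\]
Moreover, $\dep(m)$ has normal order $D_0(m)$ if and only if the following assertion holds:
\begin{enumerate}
\item[(TP)] for every $\ep>0$ and all sufficiently large~$x$, the interval $[x,(1+\ep)x]$ contains at least $x^{1-\ep}$ primes~$p$ for which $p+2$ is prime.
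\end{enumerate}
\end{theorem}

The upper bound rests on the existence of many bounded gaps between primes. We do not determine the best value of~$C$. The Hardy--Littlewood conjecture implies (TP) and so permits $C=1+\ep$, but the theorem shows that this value cannot be reached without proving (TP) itself.

The closest earlier uniform result that we know is \cite[Proposition~1.31]{MS}. It implies that almost all $m\le n$ have no order outside the profile up to $\lcm\{q\colon\varphi(q)\le y\}$, where~$q$ runs over prime powers and $y=o((\log\log n)^{1/4})$; it does not assert that the orders in the profile occur.

\subsection{Definitions of the relevant sequences}

We write $P_n$ and $\Ex_n$ for probability and expectation when $m$ is uniform in $\{1,\dots,n\}$, and $\phi$ and $\Phi$ for the standard normal density and distribution function. Throughout,
\[
L=\log\log n,\qquad \cL=\log L,\qquad h(y)=y^{3/2}L^{-1/2}.
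\]
The letters $p,\ell$ denote primes and $q$ denotes a prime power.

\begin{defn}[\cite{MS}]
Let $(\tq_i)=(2,3,4,5,8,7,9,\dots)$ list the prime powers by increasing totient, and by size when the totients are equal. Put $v_i=\varphi(\tq_i)$ and $g_i=v_{i+1}-v_i$. If $g_i>0$, then $i$ is a \emph{singleton index} and $\sif_i=\{\lcm[\tq_1,\dots,\tq_i]\}$. If $g_i=0$, then $i$ is a \emph{doubleton index} and $\sif_i$ consists of $\lcm[\tq_1,\dots,\tq_i]$ and $\lcm[\tq_1,\dots,\tq_{i-1},\tq_{i+1}]$.
\end{defn}

\begin{defn}
For $j<k$, let
\[
s_{jk}=\sqrt{\frac{L(v_j+v_k-2)}{v_jv_k}}\qquad\text{and}\qquad t_{jk}=\frac{L/v_j-L/v_k}{s_{jk}}.
\]
With the convention $\#\sif_0=1$, define $\Lambda_n(D)=\sum_{i\le D}\lambda_i$, where
\[
\lambda_i=\begin{cases}
\#\sif_{i-1}\cdot\#\sif_{i+1}\cdot\Phi(-t_{i,i+1}),&\text{if $i$ is a singleton index},\\
v_i/\sqrt{4\pi(v_i-1)L},&\text{if $i$ is a doubleton index}.
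\end{cases}
\]
\end{defn}

\subsection{The distribution of the depth}\label{sec:intro depth}

We start with a numerical illustration.

\begin{ex}
The proportion of $m\le n$ whose first ten orders do not follow the profile is asymptotic to
$\bigl(1+\frac2{\sqrt3}+\frac3{\sqrt5}\bigr)(\pi\log\log n)^{-1/2}$.
\end{ex}

This is a special case of our formula for~(I), from which Theorem~\ref{thm:depth} will be deduced.

\begin{theorem}\label{thm:formula}
There is an absolute constant $c>0$ such that, uniformly for all $D\ge1$,
\begin{equation}\label{eq:abs}
P_n(\dep(m)\ge D)=e^{-\Lambda_n(D)}+O(L^{-c}).
\end{equation}
Furthermore, uniformly for all singleton indices $D\ge3$,
\begin{equation}\label{eq:rel}
P_n(\dep(m)<D)=\bigl(1+O(L^{-c})\bigr)\bigl(1-e^{-\Lambda_n(D)}\bigr).
\end{equation}
\end{theorem}

After \cite[Theorem~1.24]{MS}, Martin and Simpson conjectured that the number of $m\le n$ for which neither element of a doubleton occurs is asymptotic to a constant times $n/\sqrt{\log\log n}$. We confirm this.

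\begin{theorem}\label{thm:conj}
For a fixed doubleton index~$i$, the number of $m\le n$ for which $(\Z/m\Z)^\times$ has no invariant factor with order in~$\sif_i$ is
\[
\bigl(1+O_i(L^{-1/4})\bigr)\frac{v_i}{\sqrt{4\pi(v_i-1)}}\cdot\frac n{\sqrt{\log\log n}}.
\]
\end{theorem}

\subsection{Individual orders}\label{sec:intro single}

A group that leaves the profile can return to it, so (II) survives longer than~(I).

\begin{defn}
Let $T_n(i)=\sum_{j<k\le i}\phi(t_{jk})/s_{jk}$. Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and let $G_n(i)$ be the probability that there is some $d\in\sif_i$ for which
\[
v_j+h(v_i)\xi_j<v_k+h(v_i)\xi_k\qquad\text{whenever $\tq_j\mid d$ and $\tq_k\nmid d$.}
\]
\end{defn}

\begin{theorem}\label{thm:single}
Uniformly for all $i\ge1$,
\begin{equation}\label{eq:single}
P_n(f_i(m)\in\sif_i)=G_n(i)e^{-T_n(i)}+o(1).
\end{equation}
Furthermore, if $D=D(n)\to\infty$ and $R=(L/\cL)^{1/3}$, then:
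\begin{enumerate}
\item[(a)] $\min_{i\le D}P_n(f_i(m)\in\sif_i)\to1$ if and only if $D=o(L^{1/3}/\cL)$;
\item[(b)] $\frac1D\sum_{i\le D}P_n(f_i(m)\in\sif_i)\to1$ if and only if $D=o(R)$;
\item[(c)] $P_n(f_i(m)\in\sif_i\text{ for some }i>D)\to0$ if and only if $D/R\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{The number of distinct orders}\label{sec:intro number}

Statement (III) is governed by an Erd\H os--Kac law, on a much larger scale.

\begin{theorem}\label{thm:number}
We have
\[
\Ex_n(\num)\sim\sqrt{\frac{2\pi\log\log n}{\log\log\log n}},
\]
and, with $\tau=3/\sqrt8-1$, for every real~$x$,
\[
\lim_{n\to\infty}P_n\biggl(\frac{\num(m)-\Ex_n(\num)}{\sqrt{\tau\,\Ex_n(\num)}}\le x\biggr)=\Phi(x).
\]
\end{theorem}

Related statistics, counting Sylow subgroups of a given type, were studied by Pollack~\cite{Pollack} and by Morales, Polanco, and Pollack~\cite{MPP}; Guo~\cite{Guo} recently proved Gaussian laws for them. Those counts depend on prime moduli of size about~$L$, whereas $\num(m)$ depends on coincidences between different moduli of size about $\sqrt{L\cL}$.

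\subsection{Overview of the proofs and outline of the paper}

As in~\cite{MS}, everything is read off from the relative sizes of the numbers $\prm(m;q)$ of invariant factors with order divisible by~$q$ (Section~\ref{sec:algebra}). If $\varphi(q)=v$, then $\prm(m;q)$ is $L/v$ plus a fluctuation of size $\sqrt{L/v}$, which has the same effect as moving~$v$ by about $h(v)$. The first two values to exchange places do so across a bounded prime gap, when $h(v)\asymp\cL^{-1/2}$. The first two values to coincide do so when $h(v)\asymp\cL$, and this shifts the index of every later order.

In Section~\ref{sec:model} we replace the $\prm(m;q)$ by binomial variables that are independent for coprime moduli. Approximation by independent variables goes back to Kubilius (see Ford~\cite{Ford} for a recent form), and the device of fixing short intervals that contain the prime factors is familiar from work such as Smith's~\cite{Smith}. Sections~\ref{sec:depth} and~\ref{sec:single} apply the Chen--Stein method to this model. Section~\ref{sec:number} treats $\num(m)$ as an occupancy count, in the spirit of Karlin~\cite{Karlin}. The quoted results are stated in Appendix~\ref{app}.

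We always take $n$ large. A quantity is \emph{negligible}, or $\negl$, if it is $O_A(L^{-A})$ for every~$A$. The letter~$c$ denotes a positive absolute constant that may change from line to line.

\section{From the invariant factors to ties and inversions}\label{sec:algebra}

At most two prime powers share a totient; two that do are coprime, and exactly one of them is prime \cite[Lemma~2.8]{MS}. Thus doubleton indices are never adjacent, and only $O(\sqrt y)$ of them have $v_i\le y$. We also use the following simple facts: $v_i$ is even for $i\ge2$; $v_{i+1}\le2v_i$; $v_i\sim i\log i$; and the totients of two distinct powers of one prime differ by a factor of at least~$2$. From the definitions,
\begin{equation}\label{eq:t}
\frac{(v_k-v_j)^2L}{2v_k^3}\le t_{jk}^2\le\frac{(v_k-v_j)^2L}{2v_j^3}\qquad\text{and}\qquad s_{jk}^2\asymp\frac L{v_j}.
\end{equation}

The function $\prm(m;q)$ is additive in~$m$, and $\prm(p;q)$ equals~$1$ if $p\equiv1\pmod q$ and~$0$ otherwise. If $\omega(m;q,1)$ counts the primes $p\equiv1\pmod q$ dividing~$m$, then by \cite[Lemma~2.3]{MS},
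\begin{equation}\label{eq:Qomega}
0\le\prm(m;q)-\omega(m;q,1)\le2,\quad\text{and the difference is $0$ unless $q\mid m$.}
\end{equation}
Write $Z(q)=\prm(m;q)$ and $Z_j=Z(\tq_j)$. A pair $j<k$ is a \emph{tie} if $Z_j=Z_k$, and an \emph{inversion} if $v_j<v_k$ but $Z_j\le Z_k$.

\begin{lemma}\label{lem:structure}
Let $m\ge3$.
\begin{enumerate}
\item[(a)] $\num(m)$ is the number of distinct positive values of $Z(q)$.
\item[(b)] An integer $d>1$ is the order of an invariant factor if and only if $Z(q)>Z(q')$ whenever $q\mid d$ and $q'\nmid d$.
\item[(c)] If $d\in\sif_i$, then $f_i(m)=d$ if and only if the condition in~(b) holds and the values $Z(q)$ with $q\mid d$ are distinct.
\item[(d)] If $D$ is a singleton index, then $\dep(m)\ge D$ if and only if there is no inversion $(j,k)$ with $j\le D$ and no tie $(i,i+1)$ with $i<D$ a doubleton index.
\end{enumerate}
\end{lemma}

\begin{proof}
The prime powers dividing the $k$th largest invariant factor order, counted with multiplicity, are exactly those with $Z(q)\ge k$. This gives (a) and~(b), and shows that the divisors~$q$ of $f_i(m)$ are those on which $Z$ takes one of its $i$ largest values. An element of~$\sif_i$ has exactly $i$ prime-power divisors, namely those listed in its definition, so (c) follows.

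If $\dep(m)\ge D$, then (b), applied at each singleton index $i\le D$, excludes the inversions, and (c) excludes the ties. Conversely, in the absence of these, $Z_1,\dots,Z_D$ are distinct, and for each $i\le D$ the $i$ largest values belong to the divisors of an element of~$\sif_i$.
\end{proof}

\section{From integers to a binomial model}\label{sec:model}

\subsection{The model}

\begin{defn}
Let $M=\lcm\{q\colon q\le L^2\}$. A \emph{binomial model} is specified by integers $K$ and $b(q)$ with
\[
|K-L|\le2\cL\sqrt L\qquad\text{and}\qquad0\le b(q)\le\cL^3+2.
\]
Take $u_1,\dots,u_K$ independent and uniform in $(\Z/M\Z)^\times$, and for $q\le L^2$ put
\[
X(q)=\#\{r\colon u_r\equiv1\ (\mathrm{mod}\ q)\}\qquad\text{and}\qquad Z(q)=b(q)+X(q).
\]
We write $\Pm$ and $\Ex$ for probability and expectation in the model.
\end{defn}

Thus $X(q)$ is binomial with parameters $K$ and $1/\varphi(q)$, and the families $(X(\ell^a))_{a\ge1}$ belonging to different primes~$\ell$ are independent. All estimates in the model will be uniform in $K$ and~$b$.

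\begin{prop}\label{prop:model}
Apart from a negligible proportion of its elements, $\{1,\dots,n\}$ can be partitioned into cells with the following property. For $m$ uniform in a cell, $(\prm(m;q))_{q\le L^2}$ has negligible total variation distance from the vector $(Z(q))_{q\le L^2}$ of some binomial model. When the cells are weighted by size, the average of $|K-L|$ is $O(\sqrt L)$ and the average of $\#\{q\le L^2\colon b(q)\ne0\}$ is $O(\cL^3)$.
\end{prop}

\begin{proof}
Define $w$ by $\log\log w=\cL^2$, and let $\delta=1/\log w$, which is negligible. For $j\ge0$ let $I_j=(w(1+\delta)^j,w(1+\delta)^{j+1}]$. Given an integer~$a$ with no prime factor exceeding~$w$ and a set~$J$ of $K$ indices, consider the set
\[
\Bigl\{a\prod_{j\in J}p_j\colon p_j\in I_j\text{ prime}\Bigr\}.
\]
These sets are disjoint. We take as cells the nonempty ones that lie in $[1,n]$ and satisfy $\omega(a)\le\cL^3$ and $|K-L|\le2\cL\sqrt L$. Every $m\le n$ lies in a cell unless one of the following occurs, and each has negligible probability.
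\begin{itemize}
\item $pp'\mid m$ for two primes, possibly equal, in the same~$I_j$. The probability is $\ll\delta L$, since $\sum_{p\in I_j}1/p\le2\delta$.
\item At least $r=\lceil\cL^3\rceil$ primes $p\le w$ divide~$m$. The probability is at most $(\sum_{p\le w}1/p)^r/r!$.
\item $|\omega(m)-L|>\cL\sqrt L$. The probability is $\ll e^{-c\cL^2}$ by the Hardy--Ramanujan inequality.
\item $m>n(1+\delta)^{-2L}$. The probability is $\ll\delta L$.
\end{itemize}

On a cell the $p_j$ are independent and uniform among the primes of their intervals, and
\[
\prm(m;q)=b(q)+\#\{j\in J\colon p_j\equiv1\ (\mathrm{mod}\ q)\},\qquad b(q)=\prm(a;q).
\]
Let $p$ be a uniformly chosen prime in $I_j=(x,(1+\delta)x]$. This interval contains $\gg x/\log^2x$ primes, and $M\le x^{1/3}$ because $\log M\ll L^2$. Lemma~\ref{lem:primes}(b) therefore gives
\[
\sum_{r\mid M}2^{\omega(r)}\Bigl|\operatorname{Prob}(r\mid p-1)-\frac1{\varphi(r)}\Bigr|\ll\frac1{\log x}\le\delta.
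\]
By M\"obius inversion, the left side bounds the total variation distance between $\gcd(p-1,M)$ and $\gcd(u_1-1,M)$. Summing over $j\in J$ gives a distance $O(\delta L)$, as required.

The average of $|K-L|$ is $O(\sqrt L)$ by Tur\'an's variance estimate, as $K=\omega(m)-\omega(a)$. By \eqref{eq:Qomega} and Lemma~\ref{lem:primes}(a), the probability that $b(q)\ne0$ is $\ll\cL^2/q$. Summing over $q\le L^2$ completes the proof.
\end{proof}

It therefore suffices to estimate, uniformly in the model, any event determined by the $Z(q)$ with $q\le L^2$. The next lemma lets us reduce to such events. Call a family $(Z(q))$, coming from an integer or from the model, \emph{regular} if all its members satisfy
\[
|Z(q)-L/\varphi(q)|\le3\cL\sqrt{L/\varphi(q)}+2\cL^3.
\]

\begin{lemma}\label{lem:regular}
Both for integers and in the model, the probability of not being regular is negligible. In a regular family,
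\begin{equation}\label{eq:sep}
Z_j>Z_k\qquad\text{whenever } v_j\le L^{9/10}\text{ and }v_k-v_j\ge20\cL h(v_j).
\end{equation}
\end{lemma}

\begin{proof}
By Bernstein's inequality, $|X(q)-K/\varphi(q)|\le\cL\sqrt{L/\varphi(q)}+\cL^2$ outside an event of probability $O(e^{-c\cL^2})$. This handles the model, and hence the moduli $q\le L^2$ for integers. For $q>L^2$ and $r=\lceil\cL\rceil$, Lemma~\ref{lem:primes}(a) gives $P_n(\omega(m;q,1)\ge r)\le(O(L/q))^r\le q^{-r/3}$. The sum of this over $q>L^2$ is negligible, and we conclude by~\eqref{eq:Qomega}.

Under the hypotheses of \eqref{eq:sep} we have $20\cL h(v_j)\le v_j$. Hence $L/v_j-L/v_k\ge10\cL\sqrt{L/v_j}$, which exceeds the sum of the two permitted deviations.
\end{proof}

\subsection{Local probabilities}

Let $\gamma_v$ denote the normal density with mean and variance~$L/v$.

\begin{lemma}\label{lem:local}
In the model, the following hold.
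\begin{enumerate}
\item[(a)] If $L^{1/4}\le\varphi(q)\le L^{3/5}$, $k\in\Z$, and $|x-k|\le2$, then
\[
\Pm(Z(q)=k)=(1+O(L^{-1/10}))\gamma_{\varphi(q)}(x)+\negl.
\]
\item[(b)] If $j<k$, the prime powers $\tq_j,\tq_k$ are coprime, and $2\le v_j\le v_k\le\min\{2v_j,L^{2/5}\}$, then
\begin{align*}
\Pm(Z_j=Z_k)&=(1+O(L^{-1/4}))\phi(t_{jk})/s_{jk}+\negl,\\
\Pm(Z_j\le Z_k)&=(1+O(L^{-1/4}))\Phi(-t_{jk})+\negl.
\end{align*}
\item[(c)] If $2\le v_j\le L^{3/5}$, $k\ne j$, and $E$ is an event determined by the variables other than~$Z_j$, then
\[
\Pm(E\cap\{Z_j=Z_k\})\ll\sqrt{v_j/L}\;\Pm(E)+\negl.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2\le v=\varphi(q)\le L^{3/5}$ and $\sigma^2=K(v-1)/v^2\asymp L/v$. For $|x-k|\le2$ we have
\begin{equation}\label{eq:stirling}
\Pm(Z(q)=k)=\Bigl(1+O\Bigl(\frac{\cL^6}\sigma\Bigr)\Bigr)\frac1\sigma\phi\Bigl(\frac{x-K/v}\sigma\Bigr)+\negl.
\end{equation}
Indeed, for $|k-K/v|\le\cL^2\sigma$ this follows from Stirling's formula, since the shift by $b(q)$ changes the exponent by $O(\cL^5/\sigma)$; for other~$k$ both sides are negligible. In the former range, replacing the mean and variance by $L/v$ changes the density by a factor $1+O(\cL^5/\sqrt v+\cL^5/\sqrt L)$ when $v\ge L^{1/4}$. This proves~(a).

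For (b), the variables $Z_j$ and $Z_k$ are independent, so we may convolve two copies of~\eqref{eq:stirling}. For integers~$r$ and $|x-r|\le1$ this gives
\[
\Pm(Z_j-Z_k=r)=(1+O(L^{-1/4}))\gamma(x)+\negl,
\]
where $\gamma$ is the normal density with mean $(K/L)s_{jk}t_{jk}$ and variance $(K/L)s_{jk}^2(1-t_{jk}^2/L)$. Take $r=x=0$ for the first formula. For the second, integrate over $x\in[r-1,r]$ and sum over $-2L\le r\le0$. If $t_{jk}>\cL$, all the terms are negligible. Otherwise, replacing $K/L$ and $1-t_{jk}^2/L$ by~$1$ introduces a relative error $O(\cL^3/\sqrt L)$.

For (c), write $q=\tq_j=\ell^a$ and put $X(1)=K$. Given all the other variables, $X(q)-X(\ell q)$ is binomial with $X(q/\ell)-X(\ell q)$ trials and success probability
\[
\frac{1/\varphi(q)-1/\varphi(\ell q)}{1/\varphi(q/\ell)-1/\varphi(\ell q)}\le\frac25.
\]
The number of trials is at least half its mean, outside an event of negligible probability. The conditional variance is then $\gg L/v_j$, so each value has conditional probability $\ll\sqrt{v_j/L}$.
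\end{proof}

\section{Proofs of the theorems on the depth}\label{sec:depth}

\subsection{The size of $\Lambda_n(D)$}

Put $y_0=(3L/\cL)^{1/3}$. For fixed $\kappa>0$, the number of~$i$ with $v_i\le\kappa y_0$ is asymptotic to $\kappa D_0(n)$.

\begin{lemma}\label{lem:Lambda}
Fix $\kappa>0$ and $g\ge2$.
\begin{enumerate}
\item[(a)] The doubleton indices with $v_i\le\kappa y_0$ contribute $O(L^{-1/6})$ to $\sum\lambda_i$, and $\lambda_1$ is negligible.
\item[(b)] If $v_i\le\kappa y_0$ and $g_i\ge g$, then $\lambda_i\le L^{-g^2/(12\kappa^3)+o(1)}$.
\item[(c)] If $v_i\ge\kappa y_0$ and $0<g_i\le g$, then $\lambda_i\ge L^{-g^2/(12\kappa^3)+o(1)}$.
\item[(d)] There is an absolute constant $C_1$ such that the largest index $D_1$ with $v_{D_1}\le C_1y_0$ satisfies $\Lambda_n(D_1)\ge L^{1/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) there are $O(\sqrt{y_0})$ terms, each $O(\sqrt{y_0/L})$; also $t_{12}^2=L/2$. Parts (b) and~(c) follow from \eqref{eq:t}, from $v_{i+1}\sim v_i$, and from the bounds $e^{-t^2/2}/(1+t)\ll\Phi(-t)\le e^{-t^2/2}$ for $t\ge0$.

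Lemma~\ref{lem:primes}(d) implies that, for some absolute constant~$H$,
\begin{equation}\label{eq:gaps}
\#\{i\colon x\le v_i\le3x,\ 0<g_i\le H\}\ge x^{1-o(1)}.
\end{equation}
Take $x=H^{2/3}y_0$ and $C_1=3H^{2/3}$. Then (c) gives $\Lambda_n(D_1)\ge L^{1/3-1/12+o(1)}$.
\end{proof}

\subsection{Poisson approximation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We first prove \eqref{eq:rel} for singleton indices $3\le D\le D_1$. Write $\Lambda=\Lambda_n(D)$. Since $\Lambda\ge\lambda_2\gg L^{-1/2}$, negligible errors are harmless.

Call $(j,k)$ \emph{close} if $j\le D$ and $0<v_k-v_j<20\cL h(v_j)$. For a close pair we have $v_j\ge L^{1/4}$ and $v_k-v_j\ll\sqrt\cL$. Hence $\tq_j$ and $\tq_k$ are coprime, and \eqref{eq:t} gives
\begin{equation}\label{eq:close}
t_{jk}^2=\frac{(v_k-v_j)^2L}{2v_j^3}+O(L^{-1/5})\qquad\text{and}\qquad\sqrt\cL\ll t_{jk}\ll\cL.
\end{equation}
By Lemma~\ref{lem:structure}(d) and \eqref{eq:sep}, a regular integer has $\dep(m)<D$ exactly when some close pair is an inversion or some pair $(i,i+1)$, with $i<D$ a doubleton index, is a tie. We estimate the probability of this event in the model.

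Let $\cE$ consist of these doubleton pairs, together with the close pairs for which $v_j$ and $v_k$ are consecutive among the distinct values of $(v_i)$. For $e\in\cE$, let $E_e$ be the corresponding tie or inversion.

Suppose that the family is regular and that no $E_e$ occurs, but that some close pair is an inversion. Then there is a close inversion $(j,k)$ with $v_j=v_D$ and $v_k>v_{D+1}$. There are $O(\cL)$ such pairs, and each satisfies $t_{jk}^2-t_{D,D+1}^2\gg L/v_D^3\gg\cL$ by~\eqref{eq:close}. As $e^{t^2/2}\Phi(-t)$ is decreasing, Lemma~\ref{lem:local}(b) bounds their total probability by $O(L^{-c}\lambda_D)+\negl$. This is $O(L^{-c}(1-e^{-\Lambda}))$, so it remains to consider the union of the~$E_e$.

For a singleton index~$i$, there are $\#\sif_{i-1}\cdot\#\sif_{i+1}$ pairs with $(v_j,v_k)=(v_i,v_{i+1})$. If they are not close, then $\lambda_i$ is negligible by~\eqref{eq:t}. Lemma~\ref{lem:local}(b) therefore gives
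\begin{equation}\label{eq:first}
\sum_{e\in\cE}\Pm(E_e)=(1+O(L^{-1/4}))\Lambda\qquad\text{and}\qquad\max_{e\in\cE}\Pm(E_e)\ll L^{-c}.
\end{equation}
We claim that, for distinct $e,e'\in\cE$,
\begin{equation}\label{eq:second}
\Pm(E_e\cap E_{e'})\ll L^{-c}\bigl(\Pm(E_e)+\Pm(E_{e'})\bigr)+\negl.
\end{equation}
If one of the events is a tie, it involves an index that the other does not, and the claim follows from Lemma~\ref{lem:local}(c).

Suppose then that both are inversions. Let $\chi_q(u)$ be the indicator of $u\equiv1\pmod q$ minus its mean $1/\varphi(q)$, and for $e=(j,k)$ put
\[
\zeta_e=\sqrt{v_j/2}\,(\chi_{\tq_k}-\chi_{\tq_j}).
\]
This has mean~$0$ and variance $1+o(1)$, and $|\zeta_e|\ll L^{1/6}$. The event $E_e$ implies that $\sum_r\zeta_e(u_r)\ge(1+o(1))t_e\sqrt K$. The covariance of $\chi_q$ and $\chi_{q'}$ is nonnegative. It is at most $1/\varphi(q)$ when $q=q'$, and at most $(2\varphi(q)\varphi(q'))^{-1/2}$ otherwise. Since $e$ and $e'$ differ in at least one coordinate,
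\[
\Var(\zeta_e+\zeta_{e'})\le2+(1+2^{-1/2})+o(1)<3.71.
\]
With $t=\min\{t_e,t_{e'}\}$, Bernstein's inequality now gives
\[
\Pm(E_e\cap E_{e'})\le\exp\bigl(-(4+o(1))t^2/7.42\bigr)\le e^{-0.53t^2}\ll L^{-c}\Phi(-t),
\]
because $t^2\gg\cL$. This proves~\eqref{eq:second}.

Call two pairs neighbours if they involve powers of a common prime. Each prime has $O(\cL)$ relevant powers, and each index lies in at most five pairs, so each pair has $O(\cL)$ neighbours. By \eqref{eq:first} and \eqref{eq:second}, the double sum in Lemma~\ref{lem:chen} is $O(L^{-c}\Lambda)$. That lemma shows that the union of the $E_e$ has probability $(1+O(L^{-c}))(1-e^{-\Lambda})$. This proves \eqref{eq:rel}, and hence \eqref{eq:abs}, in the stated range.

The remaining cases follow from monotonicity in~$D$. The index $D_1$ is a singleton index, and for $D\ge D_1$ both $P_n(\dep(m)\ge D)$ and $e^{-\Lambda_n(D)}$ are $O(L^{-c})$, by the case $D=D_1$ and Lemma~\ref{lem:Lambda}(d). For a doubleton index $4\le D<D_1$, compare with $D-1$ and $D+1$, using that $\lambda_i\ll L^{-c}$ for all $i\le D_1$. For $D\le2$, compare with $D=3$.
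\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Since $i$ is fixed, \eqref{eq:sep} shows that a regular integer has no inversion $(j,k)$ with $j\le i+1$. By Lemma~\ref{lem:structure}(b), it misses both elements of~$\sif_i$ exactly when $Z_i=Z_{i+1}$. Now apply Lemma~\ref{lem:local}(b), with $t_{i,i+1}=0$ and $s_{i,i+1}^2=2L(v_i-1)/v_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
We may use $D_0(n)$ in place of $D_0(m)$. For fixed $\kappa<1$, parts (a) and~(b) of Lemma~\ref{lem:Lambda} give
\begin{equation}\label{eq:below}
\sum_{v_i\le\kappa y_0}\lambda_i\le L^{1/3-1/(3\kappa^3)+o(1)}+O(L^{-1/6})=o(1).
\end{equation}
The two bounds for $\dep(m)$ follow from \eqref{eq:abs}, \eqref{eq:below}, and Lemma~\ref{lem:Lambda}(d).

Now fix a small $\ep>0$ and put $\kappa=1+\ep$. If (TP) holds, there are $L^{1/3-o(1)}$ indices with $g_i=2$ and $\kappa y_0\le v_i\le\kappa^2y_0$. By Lemma~\ref{lem:Lambda}(c), the sum of their $\lambda_i$ tends to infinity. Hence $\dep(m)\le\kappa^3D_0(n)$ for almost all $m\le n$.

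Conversely, suppose that $D_0$ is the normal order. Then $\sum_{v_i\le\kappa y_0}\lambda_i\to\infty$ by~\eqref{eq:abs}. By \eqref{eq:below} and Lemma~\ref{lem:Lambda}(a),(b), each of the following classes contributes $o(1)$ to this sum:
\begin{itemize}
\item the indices with $v_i\le(1-\ep)y_0$;
\item the doubleton indices, and those with $g_i\ge4$;
\item the $O(L^{1/6})$ indices for which $\tq_i$ or $\tq_{i+1}$ is not prime.
\end{itemize}
Each remaining index corresponds to twin primes $v_i+1$ and $v_i+3$, and has $\lambda_i\le L^{-1/(3\kappa^3)+o(1)}$. So there are at least $y_0^{1/\kappa^3-o(1)}$ twin primes with $(1-\ep)y_0<p-1\le(1+\ep)y_0$. Since $\ep$ is arbitrary, and the values of $y_0$ at consecutive~$n$ have ratio tending to~$1$, this gives~(TP).
\end{proof}

\section{Proof of the theorem in Section~\ref{sec:intro single}}\label{sec:single}

Let $i_1$ be the largest index with $v_{i_1}\le L^{1/3}\cL$, so that $i_1/R\asymp\cL^{1/3}$. Put
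\[
\bar v_i=\frac{v_i+v_{i+1}}2\qquad\text{and}\qquad\Theta_i=\sum_{j\ge1}\Phi\Bigl(-\frac{|v_j-\bar v_i|}{h(v_i)}\Bigr).
\]

\begin{lemma}\label{lem:TG}
Let $i,D\le i_1$.
\begin{enumerate}
\item[(a)] $T_n(i)\ll(i/R)^3+o(1)$. If $i\ge\ep R$, then $T_n(i)\gg_\ep(i/R)^3$.
\item[(b)] $G_n(i)\ge e^{-2\Theta_i}$. If $D\to\infty$, then $\frac1D\sum_{i\le D}\Theta_i\ll(D/R)^{3/2}+o(1)$.
\item[(c)] $1-G_n(i)\ll\sum_{g\ge1}g\exp(-g^2/4h(v_i)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ge2$ and $0<\eta\le3y$, we have
\begin{equation}\label{eq:Sigma}
\Sigma(y,\eta):=\sum_{\substack{j<k\\ v_j\le y}}e^{-(v_k-v_j)^2/\eta^2}\ll\frac{\eta y}{\log^2y}+(1+\eta)\sqrt y.
\end{equation}
To see this, group the terms by $g=v_k-v_j$. Lemma~\ref{lem:primes}(c) bounds the number of pairs of primes, and $O(\sqrt{y+g})$ pairs involve a proper prime power.

Let $y=v_i\ge2$ and $h=h(y)$. Then $h^2/\log^2y\asymp i^3(\log y)/L$, which is $O((i/R)^3)$, and is $\asymp(i/R)^3$ when $\log y\asymp\cL$. By \eqref{eq:t} and \eqref{eq:Sigma},
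\[
T_n(i)\ll\frac hy\Sigma(y,2h)\ll\frac{h^2}{\log^2y}+o(1).
\]
If $i\ge\ep R$, then $h\gg_\ep\log y$. Cut $(y/2,y]$ into equal intervals of length between $h'=\max\{h,4\log y\}$ and $2h'$. They contain on average at least three of the~$v_j$. By convexity, $\gg yh'/\log^2y$ pairs $j<k\le i$ lie in a common interval. Each of these has $t_{jk}\ll_\ep1$ and so contributes $\gg_\ep h/y$. This proves~(a).

The event defining $G_n(i)$ occurs if $v_j+h\xi_j<\bar v_i$ for all $j\le i$ and $v_j+h\xi_j>\bar v_i$ for all $j>i$. These conditions are independent, and each fails with probability at most~$\frac12$, so $G_n(i)\ge e^{-2\Theta_i}$. Moreover, $2|v_j-\bar v_i|$ is at least $v_{i+1}-v_j$ when $j\le i$, and at least $v_j-v_i$ when $j>i$. Hence $\sum_{i\le D}\Theta_i\le2\Sigma(v_D,3h(v_D))$, and (b) follows from~\eqref{eq:Sigma}.

Finally, the event occurs almost surely unless adding the $h\xi_j$ reverses some pair with $v_j\le v_i\le v_k$ and $v_j<v_k$. There are $O(g)$ such pairs with $v_k-v_j=g$, and each is reversed with probability at most $e^{-g^2/4h^2}$. This proves~(c).
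\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
If $v_i\le2L^{1/4}$, both sides of \eqref{eq:single} are $1+o(1)$, by Theorem~\ref{thm:depth} and Lemma~\ref{lem:TG}. Suppose next that $y=v_i>2L^{1/4}$ and $i\le i_1$, so that $h=h(y)\le\cL^{3/2}$. By \eqref{eq:sep}, in a regular family any tie or inversion $(j,k)$ with $v_j\le y$ has $v_k-v_j\le\cL^3$.

Let $W=\{j\colon|v_j-y|\le\cL^3\}$. Let $A$ be the event that, for some $d\in\sif_i$, we have $Z_j>Z_k$ for all $j,k\in W$ with $\tq_j\mid d$ and $\tq_k\nmid d$. For regular integers, $A$ is equivalent to the condition in Lemma~\ref{lem:structure}(b) holding for some $d\in\sif_i$.

In the model, the $Z_j$ with $j\in W$ are independent, because the $\tq_j$ are pairwise coprime. The variable
\[
N_j=\frac{2L}y-\frac L{y^2}(v_j+h\xi_j)
\]
is normal with variance $L/y$ and mean $L/v_j+O(L\cL^6/y^3)$. By Lemma~\ref{lem:local}(a), the total variation distance between $Z_j$ and $\lfloor N_j\rfloor$ is $O(L^{-1/10})$. Rounding creates a tie within~$W$ with probability $O(\cL^6\sqrt{y/L})$. As in Lemma~\ref{lem:TG}(c), pairs with $v_k-v_j>\cL^3$ have a negligible effect on $G_n(i)$. Therefore $\Pm(A)=G_n(i)+o(1)$.

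We turn to the ties. Call $j\le i+1$ \emph{special} if $j\in W$, or $v_j\le L^{1/4}$, or $\tq_j$ is not prime. There are $O(L^{1/4}\cL^3)$ pairs $j<k\le i+1$ with $v_k-v_j\le\cL^3$ that contain a special index. By Lemma~\ref{lem:local}(c), the probability that one of them is a tie is $O(L^{1/4}\cL^3\sqrt{y/L})=o(1)$. These pairs, and the pairs with $v_k-v_j>\cL^3$, contribute $o(1)$ to $T_n(i)$.

Let $\cE$ be the set of the remaining pairs $j<k\le i$, and let $E_e$ be the event that $e$ is a tie. These events involve only primes exceeding $L^{1/4}$ whose indices lie outside~$W$. Such primes divide no $\tq_j$ with $j\in W$, so the events are jointly independent of~$A$. By Lemma~\ref{lem:local}(b) and the bound $T_n(i)\ll\cL$, their probabilities sum to $T_n(i)+o(1)$. Each pair shares an index with $O(\cL^3)$ others, and Lemma~\ref{lem:local}(c) gives
\[
\Pm(E_e)\ll L^{-1/4}\qquad\text{and}\qquad\Pm(E_e\cap E_{e'})\ll L^{-1/4}\Pm(E_e)+\negl\quad(e\ne e').
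\]
By Lemma~\ref{lem:chen}, no $E_e$ occurs with probability $e^{-T_n(i)}+o(1)$. Together with Lemma~\ref{lem:structure}(c), this proves \eqref{eq:single} for $i\le i_1$.

The same argument shows that $Z_1,\dots,Z_i$ are distinct with probability $e^{-T_n(i)}+o(1)$. They must be distinct if $f_k(m)\in\sif_k$ for some $k>i$, so
\begin{equation}\label{eq:tail}
P_n(f_k(m)\in\sif_k\text{ for some }k>i)\le e^{-T_n(i)}+o(1).
\end{equation}
Since $T_n$ is increasing and $T_n(i_1)\to\infty$, both sides of \eqref{eq:single} are $o(1)$ for $i>i_1$. This completes the proof of~\eqref{eq:single}.

(a) The condition on~$D$ is equivalent to $h(v_D)\to0$, and is sufficient by Lemma~\ref{lem:TG}(a),(c). If it fails, then along a subsequence \eqref{eq:gaps} provides a singleton index $i\le D$ with $g_i\le H$ and $h(v_i)\gg1$. For this index, $1-G_n(i)\ge\Phi(-H/(\sqrt2\,h(v_i)))\gg1$.

(b) Sufficiency follows from Lemma~\ref{lem:TG}(a),(b). If $D\ge\ep R$ along a subsequence, then $T_n(i)\gg_\ep1$ for all $i\ge D/2$.

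(c) Sufficiency follows from \eqref{eq:tail} with $i=\min\{D,i_1\}$. If $D\le\kappa R$ along a subsequence, Lemma~\ref{lem:TG} provides an $i\in(\kappa R,2\kappa R]$ with $\Theta_i\ll_\kappa1$ and $T_n(i)\ll_\kappa1$. Then $P_n(f_i(m)\in\sif_i)\gg_\kappa1$.
\end{proof}

\section{Proof of the theorem in Section~\ref{sec:intro number}}\label{sec:number}

Put $S=\sqrt{2L/\cL}$ and $\mathcal Q=\{q\colon L^{1/5}<\varphi(q)\le L^{4/5}\}$. For $q\in\mathcal Q$ let
\[
J_q=\bigl\{k\in\Z\colon|k-L/\varphi(q)|\le4\cL\sqrt{L/\varphi(q)}\bigr\}.
\]
In the model, $X(q)\in J_q$ outside an event of negligible probability. Say that $q$ \emph{occupies}~$k$ if $X(q)=k\in J_q$, and let $p_{qk}$ be the probability of this. Let $V(B)$ be the number of occupied integers in a set~$B$, and put $V=V(\Z)$. The sets $J_q$ for different powers of one prime are disjoint, so
\begin{equation}\label{eq:EV}
\Ex V=\sum_k\Bigl(1-\prod_{q\in\mathcal Q}(1-p_{qk})\Bigr).
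\end{equation}

We first show that this mean hardly depends on~$K$. Let $\mathcal M$ be its value when $K=\lfloor L\rfloor$.

\begin{lemma}\label{lem:mean}
With $\Gamma=1+|K-L|/\sqrt L$, we have $\Ex V=\mathcal M+O(\Gamma\sqrt{S/\cL})$.
\end{lemma}

\begin{proof}
Let $p^0_{qk}$ be the value of $p_{qk}$ when $K=\lfloor L\rfloor$, and let $\rho^0_k=\sum_qp^0_{qk}$. Write $v=\varphi(q)$ and $z=(k-L/v)/\sqrt{L/v}$. Increasing the number of trials from $K'$ to $K'+1$ multiplies $p_{qk}$ by
\[
1+\frac{k-(K'+1)/v}{K'+1-k}=1+O\Bigl(\frac{1+|z|}{\sqrt{Lv}}\Bigr).
\]
Hence $p_{qk}=p^0_{qk}\bigl(1+O(\Gamma(1+|z|)/\sqrt v)\bigr)$, and in particular $p_{qk}\ge p^0_{qk}/2$. Changing the factors in \eqref{eq:EV} one at a time gives
\[
|\Ex V-\mathcal M|\ll\Gamma\sum_{q\in\mathcal Q}\frac1{\sqrt{\varphi(q)}}\sum_kp^0_{qk}(1+|z|)e^{-\rho^0_k/2}.
\]
Restrict to $Y<\varphi(q)\le2Y$. Then $\sum_{q,k}p^0_{qk}(1+|z|)^2\ll Y/\cL$. Also $\sum_{q,k}p^0_{qk}e^{-\rho^0_k}\ll\min\{Y/\cL,L/Y\}$, because only $k\le2L/Y$ occur and $\rho e^{-\rho}\le1$. By Cauchy--Schwarz, this range contributes $\ll\Gamma Y^{-1/2}\min\{Y/\cL,S\}$. Summing over dyadic~$Y$ proves the lemma.
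\end{proof}

\begin{prop}\label{prop:clt}
Uniformly in the model, $\Ex V\sim\sqrt\pi\,S$, and $(V-\Ex V)/\sqrt{\tau\sqrt\pi\,S}$ tends in distribution to a standard normal variable.
\end{prop}

\begin{proof}
Removing all powers of a prime~$\ell$ decreases $V(B)$ by an amount that is $O(\cL)$, and at most~$4$ if $\ell>L^{1/6}$. These decreases sum to at most $V(B)$. The Efron--Stein inequality therefore gives
\begin{equation}\label{eq:ES}
\Var V(B)\le4\,\Ex V(B)+O(L^{1/6}\cL^2).
\end{equation}
The same bound holds for the number $V^*(B)$ of integers in~$B$ that are occupied by primes.

Fix $0<\alpha<1<\beta$ and let $B=[\alpha S,\beta S]\cap\Z$. An integer exceeding $\beta S$ can be occupied only if $\varphi(q)\le2L/(\beta S)$. Hence $V(\Z\setminus B)$ and its variance are $O((\alpha+1/\beta)S)$, with an absolute constant. If $J_q$ meets~$B$, then $\varphi(q)\asymp\sqrt{L\cL}$. Only $O(L^{1/4}\cL^{-3/4})=o(\sqrt S)$ such~$q$ are proper prime powers, so $V(B)=V^*(B)+o(\sqrt S)$. We now study $V^*(B)$.

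\emph{The mean.} Let $\rho_k=\sum_\ell p_{\ell k}$. For $k\in B$ we have $p_{\ell k}\le L^{-1/4+o(1)}$, and at most $L^{1/4+o(1)}$ of these terms are nonzero, so $\rho_k\le L^{o(1)}$. Put $\Delta=L^{1/5}$ and $U=[L/(2\beta S),2L/(\alpha S)]$. By Lemma~\ref{lem:local}(a), $p_{\ell k}=(1+o(1))\gamma_u(k)+\negl$ whenever $u\in U$ and $|u-\ell|\le\Delta$. Averaging over~$u$ gives
\[
\rho_k=(1+o(1))\int_U\gamma_u(k)\frac{\pi(u+\Delta)-\pi(u)}\Delta\,du+o(1).
\]
By Lemma~\ref{lem:primes}(e), replacing the fraction by $2/\cL$ makes an error whose absolute value integrates to $o(S)$ over~$U$. Since $\sum_k\gamma_u(k)\ll1$ and $\int_U\gamma_u(k)\,du\sim L/k^2$, we obtain
\begin{equation}\label{eq:rho}
\sum_{k\in B}|\rho_k-S^2/k^2|=o(S).
\end{equation}
Let $e_k=\prod_\ell(1-p_{\ell k})=e^{-\rho_k}+o(1)$ and $\bar e_k=e^{-S^2/k^2}$. By \eqref{eq:rho}, $\sum_{k\in B}(1+\rho_k)|e_k-\bar e_k|=o(S)$. In particular,
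\[
\Ex V^*(B)=S\int_\alpha^\beta(1-e^{-1/x^2})\,dx+o(S).
\]

\emph{The variance.} Let $r_{kk'}=\sum_\ell p_{\ell k}p_{\ell k'}$, which is $o(1)$ for $k\in B$. For distinct $k,k'\in B$, the indicators that $k$ and $k'$ are occupied by primes have covariance
\[
\prod_\ell(1-p_{\ell k}-p_{\ell k'})-e_ke_{k'}=-(1+o(1))e_ke_{k'}r_{kk'}.
\]
The kernel $r_{kk'}$ is symmetric, vanishes for $|k-k'|>L^{1/3}$, and satisfies $\sum_{k'\in\Z}r_{kk'}=(1+o(1))\rho_k$. In summing the covariances we may therefore replace $e_ke_{k'}$ by $\bar e_k^2$, and ignore the diagonal and the ends of~$B$, at a cost of $o(S)$. Thus
\begin{align*}
\Var V^*(B)&=\sum_{k\in B}\bigl(\bar e_k(1-\bar e_k)-\rho_k\bar e_k^2\bigr)+o(S)\\
&=S\int_\alpha^\beta\bigl(e^{-1/x^2}-(1+x^{-2})e^{-2/x^2}\bigr)\,dx+o(S),
\end{align*}
where the integrand is positive.

\emph{Normality.} Cut $B$ into intervals of lengths $L^{2/5}$ and $L^{1/3}$ alternately. The short intervals contain $o(S)$ integers in total, so their contribution has variance $o(S)$ by~\eqref{eq:ES}. No $J_\ell$ meets two long intervals, so the counts in the long intervals are independent. Each depends on at most $L^{2/5+o(1)}$ of the independent variables $X(\ell)$, and changing one of these changes it by at most~$1$. By the bounded differences inequality, its third absolute central moment is at most $L^{3/5+o(1)}$. These moments sum to at most $L^{7/10+o(1)}=o(S^{3/2})$, and so $V^*(B)$ is asymptotically normal by Lyapunov's theorem.

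Finally let $\alpha\to0$ and $\beta\to\infty$. Since $\int_0^\infty(1-e^{-a/x^2})\,dx=\sqrt{\pi a}$ and $\int_0^\infty x^{-2}e^{-2/x^2}\,dx=\sqrt{\pi/8}$, the integrals for the mean and variance tend to $\sqrt\pi$ and $\sqrt{2\pi}-\sqrt\pi-\sqrt{\pi/8}=\tau\sqrt\pi$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
For a regular integer, the prime powers outside~$\mathcal Q$ account for $O(L^{1/5})$ values of $Z(q)$. By Lemma~\ref{lem:structure}(a),
\[
\num(m)=\#\{Z(q)\colon q\in\mathcal Q\}+O(L^{1/5}).
\]
In the model, outside an event of negligible probability, the count on the right differs from~$V$ by at most $\#\{q\colon b(q)\ne0\}$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:mean}, both this quantity and $|\Ex V-\mathcal M|$ have average $o(\sqrt S)$ over the cells. Integers that are irregular or lie in no cell contribute negligibly to $\Ex_n(\num)$, by Cauchy--Schwarz and the bound $\num(m)\le\omega(m)+1$. Hence $\Ex_n(\num)=\mathcal M+o(\sqrt S)\sim\sqrt\pi\,S$. The limit law follows from Markov's inequality and Proposition~\ref{prop:clt}, applied in each cell.
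\end{proof}

\appendix
\section{Quoted results}\label{app}

Bernstein's inequality, the Efron--Stein inequality, and the bounded differences inequality can be found in~\cite{BLM}. We use the following form of the Chen--Stein method.

\begin{lemma}[{\cite[Theorem~1]{AGG}}]\label{lem:chen}
Let $(E_e)$ be a finite family of events with $\lambda=\sum_e\Pm(E_e)>0$. Suppose that each~$e$ has a set of neighbours $\mathcal N_e\ni e$ such that $E_e$ is independent of $(E_{e'})_{e'\notin\mathcal N_e}$. Then
\[
\bigl|\Pm(\text{no $E_e$ occurs})-e^{-\lambda}\bigr|\le\frac{1-e^{-\lambda}}\lambda\sum_e\sum_{e'\in\mathcal N_e}\bigl(\Pm(E_e)\Pm(E_{e'})+1_{e'\ne e}\Pm(E_e\cap E_{e'})\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:primes}
For large~$x$, the following hold.
\begin{enumerate}
\item[(a)] Uniformly in~$q$, $\sum_{p\le x,\ p\equiv1\,(\mathrm{mod}\,q)}1/p\ll(\log\log x)/\varphi(q)$.
\item[(b)] $\sum_{r\le x^{1/3}}2^{\omega(r)}|\pi(x;r,1)-\pi(x)/\varphi(r)|\ll x/\log^3x$.
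\item[(c)] Uniformly for $g\ge1$, $\#\{p\le x\colon p+g\text{ is prime}\}\ll gx/(\varphi(g)\log^2x)$.
\item[(d)] There is an absolute constant~$H$ such that $(x_0,x_0+H]$ contains at least two primes for $\gg x\exp(-\sqrt{\log x})$ integers $x_0\in[x,2x]$.
\item[(e)] If $x^{1/5}\le\Delta\le x^{1/2}$, then $\int_x^{2x}|\pi(u+\Delta)-\pi(u)-\Delta/\log u|\,du=o(x\Delta/\log x)$.
\end{enumerate}
\end{lemma}

Part (a) follows from the Brun--Titchmarsh inequality, and (c) is the usual upper bound sieve estimate. Part (b) follows from the Bombieri--Vinogradov theorem by Cauchy--Schwarz. Part (d) is a case of Maynard's \cite[Theorem~3.2]{Maynard}. Part (e) is the prime number theorem in almost all short intervals, which follows from Huxley's density estimate \cite{Huxley,SV}.

\end{document}
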